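\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{exa}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Constrained Reed-Solomon generator matrices\\ over small fields: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Greaves and Syatriadi constructed two families of Reed-Solomon generator matrices with prescribed zeros, over fields of size at least $n$ and $n+1$.
We prove each of their two theorems in a few lines, without determinants, and we show that $n+1$ can be lowered to $n$ with exactly one exception.
We also give short proofs of their results that a conjecture of Lovett holds for two multiple roots and fails for three.
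\end{abstract}

\section{Introduction}

A $k\times n$ matrix over a field is called \emph{MDS} if all of its $k\times k$ submatrices are invertible.
Problems in network coding call for MDS matrices that have zeros in given positions and entries in a small finite field $\mathbb{F}_q$ (see \cite{dau}).
We write $[n]=\{1,\dots,n\}$, and we record the zeros required in row $i$ by a set $S_i\subseteq[n]$.

\begin{dfn}[MDS condition]
The sets $S_1,\dots,S_k\subseteq[n]$ satisfy the MDS condition if
$\left|\bigcap_{i\in I}S_i\right|\leqslant k-|I|$ for every nonempty $I\subseteq[k]$.
\end{dfn}

The GM-MDS conjecture of Dau, Song, and Yuen~\cite{dau}, now a theorem of Lovett~\cite{lovett} and of Yildiz and Hassibi~\cite{yh}, says that under this condition an MDS matrix with the required zeros exists whenever $q\geqslant n+k-1$.
The main result of Greaves and Syatriadi~\cite[Theorems 2.5 and 2.6]{gs} is that, for two classes of set systems, $q\geqslant n$ and $q\geqslant n+1$ respectively are enough, even if no further zeros are allowed.
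Later work on small fields includes that of Chen and Zhang~\cite{cz} on sparse and balanced matrices, and that of Liu et al.~\cite[Proposition 1]{liu}, who treat a subclass of the first class using systematic generator matrices.

The proof in \cite{gs} takes place over $\mathbb{F}_q(x_1,\dots,x_n)$.
It factorises a coefficient matrix, finds the determinant of one factor by repeated row operations, iterates to get a product formula for systems of multisets, and then specialises the variables.

Our main purpose is to show that none of these steps is needed.
In the first theorem, each row has a nonzero entry in a column where all earlier rows vanish.
In the second, the rows can be given by polynomials of degrees $0,1,\dots,k-1$.
(See Theorem~\ref{thm:one} and Theorem~\ref{thm:two}.)
As in \cite{gs}, any distinct evaluation points will do.
The second proof also leads to Proposition~\ref{prop:sharp}, which decides when $q=n$ is possible.

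Both tests for linear independence are classical.
The first is the triangular criterion of the linear algebra method~\cite{bf}, and a single step of it ends the inductions in \cite{lovett} and \cite[Section 5]{gs}.
The triangle of zeros is pointed out in \cite[Example 1]{gs}, but independence is not read off from it there.
The polynomials in our first proof are those of \cite{gs}, and so is the use of a spare field element in our second.

Section~\ref{sec:main} contains the complete proofs of the main results.
The remaining sections are independent of it and concern the other topic of \cite{gs}, a conjecture of Lovett.
We state it in Section~\ref{sec:lovett}, and we shorten the proofs of its false and true cases in Section~\ref{sec:counter} and Section~\ref{sec:two}.

\section{Main results}\label{sec:main}

We begin with the usual reason why Reed-Solomon codes are MDS.

\begin{lem}\label{lem:rs}
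Let $a_1,\dots,a_n\in\mathbb{F}_q$ be distinct and let $p_1,\dots,p_k\in\mathbb{F}_q[x]$ be linearly independent polynomials of degree less than $k$.
Then the matrix $A$ with $A_{i,j}=p_i(a_j)$ is MDS.
\end{lem}

\begin{proof}
A nontrivial linear combination of the rows lists the values of a nonzero polynomial of degree less than $k$, so it cannot vanish in $k$ columns.
\end{proof}

The matrix $A$ generates the Reed-Solomon code with evaluation points $a_1,\dots,a_n$, and every matrix constructed below has this form.
We can now prove the first main result.

\begin{theorem}[Theorem 2.5 in \cite{gs}]\label{thm:one}
Suppose that $S_1,\dots,S_k\subseteq[n]$ satisfy the MDS condition and that $|S_1\cap\dots\cap S_i|=k-i$ for all $i\in[k]$.
If $q\geqslant n$, then some $k\times n$ MDS matrix $A$ over $\mathbb{F}_q$ has $A_{i,j}=0$ precisely when $j\in S_i$.
\end{theorem}

\begin{proof}
Take any distinct $a_1,\dots,a_n\in\mathbb{F}_q$ and put
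\[
p_i(x)=\prod_{s\in S_i}(x-a_s).
\]
Then $p_i(a_j)=0$ precisely when $j\in S_i$, and $\deg p_i=|S_i|<k$.
For each $i\geqslant2$, the set $S_1\cap\dots\cap S_{i-1}$ is larger than $S_1\cap\dots\cap S_i$, so it contains some $j\notin S_i$.
The polynomials $p_1,\dots,p_{i-1}$ vanish at $a_j$ and $p_i$ does not, so $p_i$ is not in their span.
As $p_1\neq0$, the $p_i$ are linearly independent, and Lemma~\ref{lem:rs} applies.
\end{proof}

\begin{exa}
Let $n=q=5$, $S_1=\{1,2\}$, $S_2=\{1,4\}$, and $S_3=\{3,5\}$.
With $a_j=j-1$, the polynomials are $x(x-1)$, $x(x-3)$, and $(x-2)(x-4)$, so
\[
A=\begin{pmatrix}0&0&2&1&2\\0&3&3&0&4\\3&3&0&4&0\end{pmatrix}.
\]
The proof uses column $2$ for the second row and column $1$ for the third.
\end{exa}

The second main result is shorter still.

\begin{theorem}[Theorem 2.6 in \cite{gs}]\label{thm:two}
Suppose that $S_1,\dots,S_k\subseteq[n]$ and that $|S_i|\leqslant i-1$ for all $i\in[k]$.
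If $q\geqslant n+1$, then some $k\times n$ MDS matrix $A$ over $\mathbb{F}_q$ has $A_{i,j}=0$ precisely when $j\in S_i$.
\end{theorem}

\begin{proof}
Take any distinct $a_1,\dots,a_{n+1}\in\mathbb{F}_q$ and put
\[
p_i(x)=(x-a_{n+1})^{\,i-1-|S_i|}\prod_{s\in S_i}(x-a_s).
\]
For $j\in[n]$, we have $p_i(a_j)=0$ precisely when $j\in S_i$.
The $p_i$ have degrees $0,1,\dots,k-1$, so they are linearly independent, and Lemma~\ref{lem:rs} applies.
\end{proof}

\begin{exa}
Let $n=4$, $q=5$, $S_1=\emptyset$, $S_2=\{2\}$, and $S_3=\{4\}$.
With $a_j=j$, the polynomials are $1$, $x-2$, and $x(x-4)$, so
\[
A=\begin{pmatrix}1&1&1&1\\4&0&1&2\\2&1&2&0\end{pmatrix}.
\]
\end{exa}

Both main results are now proved, and nothing that follows is needed for them.

\begin{remark}
The product formula \cite[Theorem 2.4]{gs} is also a statement about a triangular matrix.
Over any field, let $N_t=(x-b_1)\cdots(x-b_t)$ for $0\leqslant t<k$ be the Newton polynomials, and let $p_i=N_{k-i}h_i$ for $i\in[k]$, where $h_1=1$ and $\deg h_i<i$.
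For $i\geqslant2$, the difference $p_i-h_i(b_{k-i+1})N_{k-i}$ is a multiple of $N_{k-i+1}$ of degree less than $k$, hence a linear combination of $N_{k-1},\dots,N_{k-i+1}$.
So the matrix of the $p_i$ in the basis $N_{k-1},\dots,N_0$ is triangular, with determinant $\prod_{i=2}^k h_i(b_{k-i+1})$.
The change to the basis $x^{k-1},\dots,1$ is unitriangular, so the coefficient matrix has the same determinant.
\end{remark}

To finish this section, we ask when the spare element $a_{n+1}$ can be avoided.
Its only role was to raise the degree of $p_i$, and there are other ways to do that.

\begin{prop}\label{prop:sharp}
Let $k\leqslant n=q$, and suppose that $S_1,\dots,S_k\subseteq[n]$ satisfy $|S_i|\leqslant i-1$ for all $i\in[k]$.
Then a matrix $A$ as in Theorem~\ref{thm:two} exists, unless $k=2$ and $S_2=\emptyset$, in which case it does not.
\end{prop}

\begin{proof}
In the exceptional case, the ratios $A_{2,j}/A_{1,j}$ would be $q$ distinct nonzero elements of $\mathbb{F}_q$, which is impossible.
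Assume that we are in any other case, and write $\mathbb{F}_q=\{a_1,\dots,a_n\}$.

For $d\geqslant2$ and nonzero $b\in\mathbb{F}_q$, the polynomial $x^d+bx^{d-1}$ vanishes at both $0$ and $-b$, so it omits some value $c\in\mathbb{F}_q$.
Thus $r_{d,b}=x^d+bx^{d-1}-c$ has no root in $\mathbb{F}_q$.

Put $p_1=1$.
If $S_i\neq\emptyset$, obtain $p_i$ from $\prod_{s\in S_i}(x-a_s)$ by repeating a factor until the degree is $i-1$.
If $S_i=\emptyset$ and $i\geqslant3$, put $p_i=r_{i-1,1}$.
These polynomials are monic of degree $i-1$ and have exactly the required zeros, so Lemma~\ref{lem:rs} applies unless $k\geqslant3$ and $S_2=\emptyset$.
In that case $q\geqslant3$, so we can choose a nonzero $b$ different from the coefficient of $x$ in $p_3$, and put $p_2=r_{2,b}$.
Then $p_1,\,p_2-p_3,\,p_3,\dots,p_k$ have degrees $0,1,\dots,k-1$.
Hence $p_1,\dots,p_k$ are linearly independent, and Lemma~\ref{lem:rs} applies again.
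\end{proof}

\section{Lovett's generalisation of the GM-MDS conjecture}\label{sec:lovett}

Let $K$ be a field, let $L=K(x_1,\dots,x_n)$ be a field of rational functions, and let $\mathbb{N}=\{0,1,2,\dots\}$.
For $\mathbf{v}\in\mathbb{N}^n$, write
\[
|\mathbf{v}|=\sum_{j=1}^n\mathbf{v}(j),\qquad
f_{\mathbf{v}}=\prod_{j=1}^n(x-x_j)^{\mathbf{v}(j)}\in L[x].
\]
Given $k\geqslant1$ and a list $\mathcal{V}=(\mathbf{v}_1,\dots,\mathbf{v}_m)$ of such vectors, let $P(k,\mathcal{V})$ be the list of the polynomials $x^ef_{\mathbf{v}_i}$ with $i\in[m]$ and $0\leqslant e<k-|\mathbf{v}_i|$.
For nonempty $I\subseteq[m]$, let $\mu(I)$ be the coordinatewise minimum of the $\mathbf{v}_i$ with $i\in I$, and define the \emph{slack}
\[
\sigma(I)=k-|\mu(I)|-\sum_{i\in I}(k-|\mathbf{v}_i|).
\]

\begin{dfn}[Property $V_l(k)$ \cite{gs,lovett}]
Let $0\leqslant l\leqslant n$.
The list $\mathcal{V}$ satisfies $V_l(k)$ if
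\begin{enumerate}[label=(\Roman*)]
\item $|\mathbf{v}_i|<k$ for every $i$;
\item $\sigma(I)\geqslant0$ for every nonempty $I\subseteq[m]$;
\item $\mathbf{v}_i(j)\in\{0,1\}$ for every $i$ and every $j\leqslant n-l$.
\end{enumerate}
\end{dfn}

Lovett~\cite[Conjecture 1.5]{lovett} conjectured that (I) and (II) force $P(k,\mathcal{V})$ to be linearly independent over $L$, and he proved this under $V_1(k)$.
Greaves and Syatriadi showed that $V_2(k)$ suffices and that $V_l(k)$ does not when $l\geqslant3$.

\section{A counterexample when $l\geqslant3$}\label{sec:counter}

An infinite family of counterexamples is verified in \cite[Section 4]{gs} by finding null vectors of coefficient matrices.
Its smallest member is enough to settle every $l\geqslant3$, and we observe that this member is a familiar identity in disguise.

\begin{prop}[Example 4 in \cite{gs}]
The list $\mathcal{W}$ of the vectors $(3,0,0)$, $(0,3,0)$, $(0,0,3)$, $(1,1,1)$ satisfies $V_3(4)$, but $P(4,\mathcal{W})$ is linearly dependent over $L$.
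\end{prop}

\begin{proof}
Conditions (I) and (III) are clear.
We have $\sigma(I)=4-|I|-|\mu(I)|$, and $|\mu(I)|$ is at most $3,1,0,0$ for $|I|=1,2,3,4$, which gives (II).
The polynomials
\[
u=(x_2-x_3)(x-x_1),\quad v=(x_3-x_1)(x-x_2),\quad w=(x_1-x_2)(x-x_3)
\]
have sum zero, so $u^3+v^3+w^3=3uvw$.
This is a nontrivial linear relation on $P(4,\mathcal{W})$ in every characteristic.
\end{proof}

Placing $n-3$ zeros in front of each vector gives a counterexample for all $n\geqslant l\geqslant3$.

\section{The special case $l=2$}\label{sec:two}

The three operations in the proof below are Lovett's~\cite{lovett}, who traces the first to Yildiz and Hassibi~\cite{yh0}; they were adapted to $l=2$ in \cite{gs}.
Our change is to carry one fixed linear relation through the argument.
This makes it unnecessary to remove common factors, to compare spans, or to identify any vector of a minimal counterexample.

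\begin{theorem}[Theorem 5.1 in \cite{gs}]\label{thm:ltwo}
If $n\geqslant2$ and $\mathcal{V}$ satisfies $V_2(k)$, then $P(k,\mathcal{V})$ is linearly independent over $L$.
\end{theorem}

\begin{proof}
Fix $k$, and take a counterexample for which $(n,m,d)$ is lexicographically least, where $d=\sum_i(k-|\mathbf{v}_i|)$.
Linear dependence of $P(k,\mathcal{V})$ means that there are $g_1,\dots,g_m\in L[x]$, not all zero, with
\begin{equation}\label{eq:rel}
g_1+\dots+g_m=0,\qquad f_{\mathbf{v}_i}\mid g_i,\qquad \deg g_i<k.
\end{equation}
No $g_i$ is zero, since otherwise we could delete $\mathbf{v}_i$.

\medskip\noindent
\emph{Step 1: if $1<|I|<m$, then $\sigma(I)\geqslant1$.}
Suppose that $\sigma(I)=0$.
Replace the $\mathbf{v}_i$ with $i\in I$ by the single vector $\mu(I)$, and the corresponding $g_i$ by their sum.
This preserves (III) and \eqref{eq:rel}, and the $g_i$ with $i\notin I$ are still nonzero.
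Since $k-|\mu(I)|=\sum_{i\in I}(k-|\mathbf{v}_i|)>0$, condition (I) holds, and each slack of the new list is a slack of the old one, found by expanding the new index into $I$.
We have a counterexample with smaller $m$, a contradiction.

\medskip\noindent
\emph{Step 2: the minimum $e=\min_i\mathbf{v}_i(n)$ is attained at least twice.}
Suppose that only $\mathbf{v}_s$ attains it.
Then $(x-x_n)^{e+1}$ divides every $g_i$ with $i\neq s$, and hence divides $g_s$.
So \eqref{eq:rel} still holds after we increase $\mathbf{v}_s(n)$ by one.
Condition (III) is unaffected, and (I) holds because $g_s$ is nonzero of degree less than $k$.
No slack changes, since $|\mu(I)|$ and $|\mathbf{v}_s|$ both increase by one when $s\in I$.
We have a counterexample with smaller $d$, a contradiction.

\medskip\noindent
\emph{Step 3: merging two variables.}
Take $s\neq t$ with $\mathbf{v}_s(n)=\mathbf{v}_t(n)=e$.
If these two vectors agreed in the first $n-2$ coordinates, then $\mu(\{s,t\})$ would be one of them, say $\mathbf{v}_s$, giving $\sigma(\{s,t\})=|\mathbf{v}_t|-k<0$.
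So they differ in some coordinate $j\leqslant n-2$.
In particular $n\geqslant3$, and by (III) we may assume that $\mathbf{v}_s(j)=0$.

In every vector, add coordinate $j$ to coordinate $n$ and then delete coordinate $j$.
The resulting list $\mathcal{V}'$ satisfies (I) and (III), and the slack of $I$ has dropped by
\[
\min_{i\in I}\bigl(\mathbf{v}_i(j)+\mathbf{v}_i(n)\bigr)-\min_{i\in I}\mathbf{v}_i(j)-\min_{i\in I}\mathbf{v}_i(n).
\]
This is at most $1$, because $\mathbf{v}_i(j)\leqslant1$.
It is $0$ when $|I|=1$, and also when $I=[m]$, where $s$ attains all three minima.
By Step~1, the list $\mathcal{V}'$ therefore satisfies (II).

Up to renaming the variables, $P(k,\mathcal{V}')$ arises from $P(k,\mathcal{V})$ by setting $x_j=x_n$.
The coefficient matrix has entries in $K[x_1,\dots,x_n]$ and its vanishing minors remain zero, so its rank does not increase.
Hence $\mathcal{V}'$ is a counterexample with smaller $n$, a final contradiction.
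\end{proof}

Theorem~\ref{thm:ltwo} includes the cases $l=0$ and $l=1$; when $n=1$, append a zero coordinate to each vector.

\end{document}
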